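# Gradient continuity via linear Riesz potentials for the normalized $p$-parabolic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akman, Banerjee and Munive proved that solutions of $u_t-\Delta_p^Nu=f$ have a continuous spatial gradient when $f\in L(n+2,1)$. Their estimates use a nonlinear potential built from $L^{n+1}$ averages of $f$. We replace it by the linear caloric Riesz potential: $Du$ is continuous if this potential vanishes uniformly at small scales and $f$ lies in weak $L^{n+2}$. For $p>2$ the exponent $n+2$ is sharp, in contrast with the divergence form theory. We also obtain borderline gradient continuity for $u_t-|Du|^\gamma\Delta_p^Nu=f$, for all $\gamma>-1$, for solutions obtained by approximation.

## 1. Introduction

Let $n\ge2$, $1<p<\infty$ and $q=n+1$. Write $z=(x,t)$, $Q_r(z)=B_r(x)\times(t-r^2,t]$ and $Q_r=Q_r(0)$. Let $\langle g\rangle_E$ be the mean of $g$ over $E$. We study
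$$u_t-\Delta_p^Nu=f\quad\text{in }Q_1,\tag{1}$$
where $\Delta_p^Nu=A(Du):D^2u$ and $A(\xi)=I+(p-2)\,\xi\otimes\xi/|\xi|^2$. Extend $f$ by zero and set
$$\mathbf P_s^f(z,r)=\int_0^r\langle|f|^s\rangle_{Q_\rho(z)}^{1/s}\,d\rho .$$
Up to a constant, $\mathbf P_1^f$ is the truncated caloric Riesz potential of $|f|$, which controls gradients for the heat equation.

### Previous results

Jin and Silvestre [JS] proved that, for some $\beta\in(0,1)$, viscosity solutions of $w_t=\Delta_p^Nw$ in $Q_{1/2}$ with $|w|\le1$ satisfy
$$|Dw(0)|\le C_0,\qquad \sup_{Q_r}|w-w(0)-Dw(0)\cdot x|\le C_0r^{1+\beta}\quad(r\le\tfrac12).\tag{2}$$
We fix any such $\beta$. By a recent preprint of Lee and Yun [LY], every $\beta$ below the optimal exponent for $p$-harmonic functions is allowed.

Attouchi and Parviainen [AP] treated bounded $f$. To our knowledge, the best criterion for (1) is that of Akman, Banerjee and Munive [ABM]. They prove that $Du$ is continuous if $f\in L(n+2,1)$, with a modulus at distance $d$ governed by $\sup_z\mathbf P^f_{n+1}(z,4d^{1/4})$. Similar nonlinear potentials appear in the elliptic non-divergence theory [DKM, BM].

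For the parabolic $p$-Laplacian in divergence form, uniform decay of $\mathbf P_1^f$ alone gives gradient continuity. See Kuusi and Mingione [KM] for $p\ge2$, and Dong and Zhu [DZ] for a range of $p<2$.

For $u_t-|Du|^\gamma\Delta_p^Nu=f$ with $\gamma\notin\{0,p-2\}$, the gradient estimates we know of require bounded $f$ [IJS, A, AR, WZJ].

### New results

Define
$$\kappa_f(r)=\sup_z\mathbf P_1^f(z,r),\qquad M_f(r)=\sup_{z,\ \rho\le r}\rho\,\langle|f|^q\rangle^{1/q}_{Q_\rho(z)},\qquad \omega_f=\kappa_f+M_f .$$
Given $\alpha\in(0,1)$ and a nondecreasing function $\omega$, put
$$\widehat\omega(r)=\sup_{r\le\rho\le1}(r/\rho)^\alpha\omega(\rho).$$
Then $\widehat\omega\ge\omega$ is nondecreasing and $r^{-\alpha}\widehat\omega(r)$ is nonincreasing. If $\omega(0+)=0$, then $\widehat\omega(0+)=0$.

Our notion of solution (Section 2) includes all the $W^{2,1,n+1}$ viscosity solutions of [ABM].

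**Theorem 1.** *Let $0<\alpha<\beta$. Let $u$ be a bounded solution of (1), where $f\in L^q(Q_1)$ and $\omega_f(0+)=0$. Put*
$$\Omega(r)=r^\alpha\|u\|_{L^\infty(Q_1)}+\widehat\omega_f(r).$$
*Then $Du$ exists and is continuous. For $z_0\in Q_{1/2}$ and $r\le\frac12$,*
$$|Du(z_0)|\le C\,\Omega(1),\qquad \sup_{Q_r(z_0)}|u-u(z_0)-Du(z_0)\cdot(x-x_0)|\le Cr\,\Omega(r),\tag{3}$$
*where $C=C(n,p,\alpha,\beta)$. For $z_1,z_2\in Q_{1/2}$ and $d=\max(|x_1-x_2|,|t_1-t_2|^{1/2})$,*
$$|Du(z_1)-Du(z_2)|\le C\,\Omega(d),\qquad |u(z_1)-u(z_2)|\le Cd\,\Omega(d)\ \text{ if }x_1=x_2.\tag{4}$$

Thus only the $L^1$ averages of $f$ must be summable over scales.

**Corollary 2.** *If $f\in L^{n+2,\infty}(Q_1)$ and $\kappa_f(0+)=0$, then $Du$ is continuous.*

*Proof.* For $s=n+\frac32$ we have $\rho\langle|f|^s\rangle_{Q_\rho(z)}^{1/s}\le C\|f\|_{L^{n+2,\infty}}$. Also $\rho\langle|f|\rangle_{Q_\rho(z)}\le C\kappa_f(2\rho)$. Hölder interpolation gives $M_f(0+)=0$. ∎

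Since $\omega_f(r)\le C\sup_z\mathbf P^f_{n+1}(z,2r)$, Theorem 1 contains the criterion of [ABM]. It also removes the loss from $d$ to $d^{1/4}$: if $\omega_f(r)\le Cr^\alpha$, then $Du\in C^\alpha$.

**The new criterion is strictly weaker.** For $j\ge16$, choose $E_j\subset Q_{2^{-j}}\setminus Q_{2^{-j-1}}$ of relative measure $d_j=1/(\log j\,(\log\log j)^2)$. Let $f=\sum_j2^jj^{-1}\mathbf 1_{E_j}$, so $f\in L^{n+2}$. The terms with $j\ge J$ have Riesz potential at most $C/J+C\sum_{j\ge J}d_j/j$ at every point. Hence $\kappa_f(0+)=0$. But $\sum_jd_j^{1/s}/j=\infty$, so $\mathbf P_s^f(0,r)=\infty$ for every $s>1$ and $r>0$.

In view of [KM], one might expect $\kappa_f(0+)=0$ to suffice by itself. It does not, and the exponent in Corollary 2 is sharp.

**Theorem 3.** *Let $p>2$. There is a function $f$, continuous for $t<0$, such that $\kappa_f(0+)=0$ and $f\in L^m(Q_1)$ for every $m<n+2$, for which (1) has a bounded solution with*
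$$Du(0,0)=0,\qquad \inf_{t<0}\partial_{x_1}u(0,t)>0 .$$

Our last result concerns $u_t-|Du|^\gamma\Delta_p^Nu=f$, where $\gamma>-1$. We use the standard regularization
$$u_t-a^\varepsilon(Du):D^2u=f,\qquad a^\varepsilon(\xi)=(|\xi|^2+\varepsilon^2)^{\gamma/2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2+\varepsilon^2}\Big).\tag{5}$$
For $\gamma\ge0$ put $\omega_f^\gamma=\omega_f$. For $\gamma<0$ put
$$\omega^\gamma_f(r)=\int_0^r\sup_z\langle|f|\rangle_{Q_\rho(z)}\,d\rho+M_f(r).$$

**Theorem 4.** *Let $\gamma>-1$. Let $u_k$ be smooth solutions of (5) in $Q_1$ with parameters $\varepsilon_k\downarrow0$ and sources $f_k$. Suppose $|u_k|\le K$, $u_k\to u$ locally uniformly, and $\omega^\gamma_{f_k}\le\omega$, where $\omega(0+)=0$. Then $Du$ is bounded and continuous in $Q_{1/2}$. The bound and the modulus depend only on $n,p,\gamma,K,\omega$.*

This applies when the $f_k$ are mollifications of any $f\in L(n+2,1)$. Indeed, $\sup_z\langle|f|\rangle_{Q_\rho(z)}\le f^{**}(|Q_\rho|)$, which is integrable in $\rho$, and $M_f(0+)=0$ because $f\in L^{n+2}$.

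**Scope.** Our gradient bound uses the supremum of the potential, so it does not replace the single-point bound by $\mathbf P^f_{n+1}(z_0,\frac12)$ in [ABM]. We do not know whether Theorem 3 holds for $p<2$.

### Method

The main step is a small perturbation theorem for general quasilinear equations under a Riesz potential condition (Theorem 9). Theorems of this type for smooth equations are due to Savin [S] and Y. Wang [W].

Our proof uses no Harnack inequality. We first construct exact solutions, using a form of Bony's paraproduct [B] to get around the failure of Calderón–Zygmund estimates in $L^1$. A penalization argument then shows that these solutions approximate any flat solution to second order. The final separation into degenerate and nondegenerate scales follows [BM, ABM].

## 2. Solutions and quoted results

Let $H(\xi,X)=A(\xi):X$, with upper semicontinuous envelope $H^*$. Let $\mathcal P^\pm$ be the Pucci operators with constants $\min(1,p-1)$ and $\max(1,p-1)$.

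**Definition.** A function $u\in C(Q_1)$ is a *subsolution* of (1) if
$$\max_{\overline U}(u-\psi)=\max_{\partial U}(u-\psi)$$
whenever $U\Subset B_1\times(-1,0)$ is open, $\psi\in W^{2,1,q}_{\rm loc}(U)\cap C(\overline U)$, and $\psi_t-H^*(D\psi,D^2\psi)\ge f+\eta$ a.e. in $U$ for some $\eta>0$. Supersolutions are defined symmetrically. A *solution* is both.

Every $W^{2,1,q}$ viscosity solution is a solution, because for it $u-\psi$ has no local maximum in $U$.

We use the following standard results. The first three hold for any ellipticity constants.

* **(F1)** [T] If $w\in W^{2,1,q}_{\rm loc}(U)\cap C(\overline U)$ and $w_t-\mathcal P^+(D^2w)-K|Dw|\le0$ a.e., then $w$ attains its maximum on $\partial U$.
* **(F2)** [CKS, Theorem 2.8 and Proposition 2.6] For $f\in L^q$, the equation $w_t-\mathcal P^+(D^2w)-K|Dw|=f$ in a cylinder has a continuous $W^{2,1,q}_{\rm loc}$ solution with zero parabolic boundary values. It satisfies $\|w\|_\infty\le C\|f\|_q$.
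* **(F3)** [CKS, Lemma 5.1] If $u_t-\mathcal P^+(D^2u)\le f\le u_t-\mathcal P^-(D^2u)$ in the $W^{2,1,q}$ viscosity sense, then $u$ satisfies an interior Hölder estimate in terms of $\|u\|_\infty+\|f\|_q$.
* **(F4)** [CGG, GGIS] Let $c(x,t,u)$ be bounded, continuous and nondecreasing in $u$. Ordinary viscosity solutions of $u_t-\Delta_p^Nu+c(x,t,u)=0$ obey the comparison principle. By Perron's method, with the usual barriers for $\mathcal P^\pm$, the Dirichlet problem in a cylinder over a ball is uniquely solvable for continuous data.

Our solutions satisfy the hypothesis of (F3), since for Pucci operators a test function can be made strict by adding $|z-z_0|^4$.

We also need the following observation. Suppose $\phi$ is smooth and $\phi_t-H^*(D\phi,D^2\phi)>c$ at $z_0$. By upper semicontinuity there are $\eta,K>0$ such that, near $z_0$,
$$\phi_t-H^*(D\phi+\xi,D^2\phi+X)\ge c+\eta-\mathcal P^+(X)-K|\xi|\quad\text{for all }\xi,X.\tag{6}$$
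When $f$ is continuous, (6) and (F1) show that $W^{2,1,q}_{\rm loc}$ strong sub- and supersolutions are ordinary viscosity sub- and supersolutions. By (F4), ordinary viscosity solutions are then solutions in our sense.

## 3. Exact solutions for data with small Riesz potential

In Sections 3 and 4, $a$ is a symmetric matrix function on $\overline B_{1/2}$ with $\|a\|_{C^2}\le\Lambda$ and $a(0)\ge\Lambda^{-1}I$. The exponent $\alpha\in(0,1)$ is arbitrary, and constants depend on $n,\Lambda,\alpha$.

Let $L=\partial_t-a(0):D^2$ and $b=a-a(0)$. Let $\Gamma$ be the fundamental solution of $L$, and put $Gg=\Gamma*g$. We work on $\Sigma=\mathbb R^n\times(-\infty,0]$.

Let $\mathcal D$ be the space of $F\in L^q$ that vanish outside $Q_2$ and satisfy $\kappa_F(0+)=0$. Give it the norm $\|F\|=\kappa_F(\infty)$. Covering $Q_2$ by cylinders of radius $\frac12$ gives $\|F\|_{L^1}\le C\kappa_F(1)$, and hence $\|F\|\le C\kappa_F(1)$. A bounded $h$ vanishing outside $Q_r$ satisfies $\|h\|\le Cr\|h\|_\infty$.

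**Proposition 5.** *There are $\delta_0>0$ and a map $S$ on $\{F\in\mathcal D:\|F\|\le2\delta_0\}$ with the following properties. The function $\psi=SF$ belongs to $W^{2,1,q}_{\rm loc}$, both $\psi$ and $D\psi$ are continuous, $|D\psi|\le\frac12$, and*
$$\psi_t-a(D\psi):D^2\psi=F\quad\text{a.e. in }\Sigma .$$

*(a) We have $|\psi|+|D\psi|\le C\|F\|$, and for $r\le1$,*
$$\sup_{Q_r}|\psi-\psi(0)-D\psi(0)\cdot x|\le Cr\,\widehat\kappa_F(r).$$

*(b) If $\|F\|,\|h\|\le\delta\le\delta_0$ and $h=0$ for $t\le-r^2$, then on $\Sigma$,*
$$|DS(F+h)-DSF|\le C\|h\|,\qquad |S(F+h)-SF-Gh|\le C\delta r\|h\| .$$

The proof uses function spaces adapted to the data. Fix $0\le\mu\in\mathcal D$ with $\|\mu\|\le2$. No constant will depend on $\mu$. Put $\vartheta=(1+\alpha)/2\in(\frac12,1)$. For $j\in\mathbb Z$ let $r_j=2^{-j}$, $Q^j(z)=Q_{r_j}(z)$, and
$$m_j(z)=r_j\langle\mu\rangle_{Q^j(z)},\qquad e_j(z)=\sum_{i\le j}2^{-\vartheta(j-i)}m_i(z).$$
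Comparing sums with integrals gives $\sum_{i\ge j}m_i\le C\kappa_\mu(2r_j)$. Hence
$$\sum_je_j\le C,\qquad e_l\le2^{\vartheta(j-l)}e_j\ \ (l\le j),\qquad \sum_{l\le j}2^{l-j}e_l\le Ce_j.\tag{7}$$
Since $\vartheta>\alpha$, for $j\ge0$ we also have
$$T_j:=\sup_\Sigma\sum_{l\ge j}e_l\le C\sum_{i\le j}2^{-\vartheta(j-i)}\kappa_\mu(2r_i)\le C\,\widehat\kappa_\mu(r_j).\tag{8}$$

**Lemma 6.** *For all $j$ and $z$,*
$$\sum_{l\ge j}\big\langle e_l+2^{l-j}e_l^2\big\rangle_{Q^j(z)}\le Ce_j(z).$$

*Proof.* For $l\ge j$,
$$e_l=2^{-\vartheta(l-j)}e_j+\sum_{j<i\le l}2^{-\vartheta(l-i)}m_i .$$
Apply Young's inequality in $\ell^1$ and $\ell^2$, using $\vartheta>\frac12$ and $e_j\le C$. This gives
$$\sum_{l\ge j}(e_l+2^{l-j}e_l^2)\le Ce_j+C\sum_{i>j}(m_i+2^{i-j}m_i^2).$$
If $w\in Q^j(z)$ and $i\le j$, then $Q^i(w)\subset Q^{i-1}(z)$. So $e_j(w)\le Ce_{j-1}(z)\le Ce_j(z)$.

Let $Q'=Q^{j-1}(z)$ and $i>j$. By Fubini's theorem,
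$$\int_{Q^j(z)}m_i\le r_i\int_{Q'}\mu,\qquad \int_{Q^j(z)}m_i^2\le Cr_i\int_{Q'}\mu\,m_{i-1}.$$
For the second inequality, write $m_i(w)^2$ as a double integral over $w',w''\in Q^i(w)$. By symmetry we may assume $t''\le t'$, and then $w''\in Q^{i-1}(w')$. For fixed $w'$, the admissible points $w$ have measure at most $|Q^i|$. Integrating first in $w$ gives the inequality.

Summing over $i>j$ and using $\sum_im_i\le C$, we obtain
$$\sum_{i>j}\langle m_i+2^{i-j}m_i^2\rangle_{Q^j(z)}\le Cm_{j-1}(z)\le Ce_j(z).\qquad∎$$

For bounded continuous $V$ on $\Sigma$, let $o_jV(z)$ be the mean of $|V(w)-V(w')|$ over $w,w'\in Q^j(z)$. Set
$$\|V\|_Y=\|V\|_\infty+\inf\{N:\ o_jV\le Ne_j\text{ on }\Sigma\text{ for all }j\}.$$
We have $\|VW\|_Y\le C\|V\|_Y\|W\|_Y$ and $o_j\Phi(V)\le\operatorname{Lip}(\Phi)\,o_jV$. Write $b(V)-b(W)=\int_0^1Db(W+s(V-W))\,ds\,(V-W)$. It follows that
$$\|b(V)-b(W)\|_Y\le C\|V-W\|_Y\quad\text{if }\|V\|_Y,\|W\|_Y\le\tfrac12.\tag{9}$$

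For $g\in L^q(\Sigma)$ vanishing for $t\le-4$, let $\|g\|_X$ be the least $N$ such that
$$r_j\,|\langle\zeta g\rangle_{Q^j(z)}|\le Ne_j(z)$$
for all $j$, all $z=(x,t)$, and all measurable $\zeta$ with $\zeta(\cdot,s)\in C_c^1(B_{r_j}(x))$ and $|\zeta|+r_j|D\zeta|\le1$. No regularity of $\zeta$ in time is required. If $|g|\le N\mu$, then $\|g\|_X\le N$.

**Lemma 7.** *Let $\partial$ be a spatial derivative. If $V=0$ for $t\le-4$ and $\partial V\in L^q$, then $\|W\partial V\|_X\le C\|W\|_Y\|V\|_Y$.*

*Proof.* Normalize both norms to $1$. Let $V_l(w)$ be the average of $V$ against a fixed smooth mollifier, rescaled to be supported in $Q^l(w)$. Then
$$|V_{l+1}-V_l|+r_l|DV_l|+r_l|DV_{l+1}|\le Co_lV\le Ce_l,$$
and the same holds for $W$. Since $W_l\partial V_l\to W\partial V$ in $L^1_{\rm loc}$,
$$W\partial V=W_j\partial V_j+\sum_{l\ge j}\Big[(W_{l+1}-W_l)\partial V_{l+1}-(V_{l+1}-V_l)\partial W_l+\partial\big(W_l(V_{l+1}-V_l)\big)\Big].$$
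Test with $\zeta$ and integrate the last term by parts. This gives
$$r_j|\langle\zeta W\partial V\rangle_{Q^j(z)}|\le C\sum_{l\ge j}\langle e_l+2^{l-j}e_l^2\rangle_{Q^j(z)}.$$
Lemma 6 finishes the proof. ∎

**Lemma 8.** *Let $\|g\|_X\le1$ and $\psi=Gg$. Then $\psi$ and $D\psi$ are continuous, and:*

1. *$|\psi|\le Cr$ if $g=0$ for $t\le-r^2$;*
2. *$\|D\psi\|_Y\le C$;*
3. *$\sup_{Q_{r_j}}|\psi-\psi(0)-D\psi(0)\cdot x|\le Cr_jT_j$ for $j\ge0$.*

*Proof.* A smooth parabolic dyadic partition of unity gives $\Gamma=\sum_{l\in\mathbb Z}\Gamma_l$, where $\Gamma_l(x,t)=r_l^{-n}\Gamma_0(x/r_l,t/r_l^2)$. Here $\Gamma_0\in C_c^\infty(B_1\times(-1,1))$ vanishes for $t\le0$. Put $\psi_l=\Gamma_l*g$. By the definition of $X$,
$$|\psi_l|\le Cr_le_l,\qquad |D\psi_l|\le Ce_l.\tag{10}$$

Suppose $g=0$ for $t\le-r^2$, which always holds with $r=2$. If $r_l>r$, only the values of $\Gamma_l$ at times in $[0,r^2]$ matter. At those times $|\Gamma_l|+r_l|D\Gamma_l|\le C(r/r_l)^2r_l^{-n}$. So $|\psi_l|\le Cr^2/r_l$. Summing this and (10) proves statement 1.

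By these bounds and (8), the series $\sum\psi_l$ and $\sum D\psi_l$ converge uniformly. (For $l\to-\infty$, use $e_l\le Cr_l^{-n-1}$.) Thus $\psi$ and $D\psi$ are continuous, and $|D\psi|\le C$.

Let $w\in Q^j(z)$ and $l<j$. The kernel $D\Gamma_l(w-\cdot)-D\Gamma_l(z-\cdot)$ is supported in $Q^{l-1}(z)$. The mean value theorem gains a factor $2^{l-j}$ for it and for its gradient. Hence
$$|D\psi_l(w)-D\psi_l(z)|\le C2^{l-j}e_{l-1}(z).$$
By (7) and (10),
$$\Big|D\psi(w)-\sum_{l<j}D\psi_l(z)\Big|\le Ce_j(z)+C\sum_{l\ge j}e_l(w).$$
Averaging in $w$ and applying Lemma 6 proves statement 2.

For $l<j$, apply the same argument to the Taylor remainder of the kernel. On $Q_{r_j}$ it gives
$$|\psi_l-\psi_l(0)-D\psi_l(0)\cdot x|\le C4^{l-j}r_le_{l-1}(0)=Cr_j2^{l-j}e_{l-1}(0).$$
Sum using (7), and use (10) for $l\ge j$. This proves statement 3. ∎

**Proof of Proposition 5.** Put $R(g)=b(DGg):D^2Gg$. The function $\psi=Gg$ solves the equation exactly when $g=F+R(g)$.

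Let $\|g\|_X,\|g'\|_X\le2\delta$ with $\delta$ small. Lemmas 7 and 8, inequality (9), and the $L^q$ estimate for $L$ give
$$\|R(g)-R(g')\|_X\le C\delta\|g-g'\|_X,\qquad \|R(g)\|_q\le C\delta\|g\|_q.\tag{11}$$
If $|F|\le\delta\mu$, the map $g\mapsto F+R(g)$ is therefore a contraction of
$$\{g:\ \|g\|_X\le2\delta,\ \|g\|_q\le2\|F\|_q\}$$
in the $X$ metric. This set is complete, by weak compactness in $L^q$ and weak lower semicontinuity of $\|\cdot\|_X$.

Let $g$ be the fixed point and define $SF=Gg$. The Picard iterates starting from $0$ converge to $g$ in distributions. They do not depend on $\mu$ or $\delta$, so neither does $SF$. Also, the values of $g$ before a given time depend only on the values of $F$ before that time.

For (a), take $\delta=\|F\|$ and $\mu=|F|/\|F\|$, and apply Lemma 8 and (8). The case $F=0$ is trivial.

For (b), assume $h\ne0$ and take $\mu=|F|/\delta+|h|/\|h\|$. Both $|F|$ and $|F+h|$ are at most $\delta\mu$, and $\|h\|_X\le\|h\|$. Let $g,g'$ be the two fixed points. By (11),
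$$\|g'-g\|_X\le2\|h\|,\qquad \|g'-g-h\|_X\le C\delta\|h\|.$$
Both differences vanish for $t\le-r^2$. Lemma 8 gives (b). ∎

## 4. Flat solutions

We call $v\in C(\overline Q_1)$ a solution of
$$v_t-a(Dv):D^2v=f\tag{12}$$
if the Definition in Section 2 holds for this operator and for test functions with $|D\psi|\le\frac12$. Nothing is required for larger gradients.

**Theorem 9.** *There is $\epsilon_0\in(0,1)$ with the following property. Let $v$ solve (12), where $f\in L^q(Q_1)$ and $\kappa_f(0+)=0$. Suppose $E:=\|v\|_\infty+\kappa_f(1)\le\epsilon_0$. Then there is $P\in\mathbb R^n$ with $|P|\le CE$ and*
$$\sup_{Q_r}|v-v(0)-P\cdot x|\le Cr\big(r^\alpha\|v\|_\infty+\widehat\kappa_f(r)\big)\qquad(0<r\le1).$$
*Neither $\epsilon_0$ nor $C$ depends on $\|f\|_q$.*

**Lemma 10.** *There are $\lambda\ge2$ and $\delta_1>0$ with the following property. Let $v$ solve (12), let $r\le1$, and let $F\in\mathcal D$ agree with $f$ on $Q_r$. Suppose*
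$$\|F\|\le\delta_1,\qquad |v-SF|\le\epsilon r\ \text{ on }Q_r,\qquad 0<\epsilon\le\delta_1 .$$
*Then there is $h$, vanishing outside $Q_r\setminus Q_{r/2}$, such that*
$$|h|\le2\lambda\epsilon/r,\qquad |v-S(F+h)|\le\epsilon r/4\ \text{ on }Q_{r/2}.$$

*Proof.* Constants in this proof do not depend on $\lambda$. Let $w=v-SF$.

*Step 1: penalization.* Solve the linear problem
$$L\phi=h_0:=\lambda r^{-2}(w-\phi)\mathbf 1_{Q_r}\ \text{ in }\Sigma,\qquad \phi=0\ \text{ for }t\le-r^2.$$
With $\ell=\lambda r^{-2}$, it can be written as
$$\phi=\ell(L+\ell)^{-1}\big(w\mathbf 1_{Q_r}+\phi\mathbf 1_{\Sigma\setminus Q_r}\big).$$
On the strip $-r^2<t\le0$, the operator $\ell(L+\ell)^{-1}$ has $L^\infty$ norm $1-e^{-\lambda}<1$. So there is a continuous solution with $|\phi|\le\epsilon r$. It satisfies $\phi=Gh_0$ and $|h_0|\le2\lambda\epsilon/r$.

Take a smooth cutoff $0\le\zeta\le1$ at scale $r$, supported in $Q_{2r}$, with $\zeta=0$ on $Q_{r/2}$ and $\zeta=1$ on $\partial_pQ_r$. Put $\chi=3\epsilon r\zeta^4$. By Young's inequality,
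$$|L\chi|\le C\epsilon r^{-1}\zeta^2\le\lambda r^{-2}\chi+\frac{C\epsilon}{\lambda r}.\tag{13}$$

*Step 2: comparison.* Let $h_1=h_0+L\chi$ and $\psi=S(F+h_1)$. We have $\|h_1\|\le C\lambda\epsilon$ and $Gh_1=\phi+\chi$. If $\delta_1$ is small in terms of $\lambda$, Proposition 5(b) gives
$$|(v-\psi)-(w-\phi-\chi)|\le C\lambda^2\delta_1\epsilon r\le\lambda^{-2}\epsilon r\quad\text{on }\overline Q_r.\tag{14}$$
In particular $v-\psi<0$ on $\partial_pQ_r$.

Suppose $\max_{\overline Q_r}(v-\psi)>0$. We claim that $h_1(z^*)\le0$ at some maximum point $z^*$.

If not, note that $h_1$ is continuous on $Q_r$. For small $\sigma>0$, the maximum points of $v-\psi-\sigma/|t|$ then form a compact subset of the interior of $Q_r$, with a neighbourhood on which $h_1\ge\eta>0$. On this neighbourhood $\psi+\sigma/|t|$ is a strict strong supersolution of (12). This contradicts the definition of a solution, and proves the claim.

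At $z^*$, the inequality $h_1\le0$ and (13) give $w-\phi-\chi\le C\lambda^{-2}\epsilon r$. By (14), this bound extends to all of $Q_r$ with a larger $C$. If instead $\max(v-\psi)\le0$, it follows directly from (14).

The symmetric argument uses $h_0-L\chi$. Since $\chi=0$ on $Q_{r/2}$, we obtain
$$|w-\phi|\le C\lambda^{-2}\epsilon r\quad\text{and hence}\quad|h_0|\le\frac{C\epsilon}{\lambda r}\qquad\text{on }Q_{r/2}.$$

*Step 3: removing the inner source.* Let $h=h_0\mathbf 1_{Q_r\setminus Q_{r/2}}$. Then $|Gh-\phi|\le C\epsilon r/\lambda$. Using Proposition 5(b) again, on $Q_{r/2}$ we have
$$|v-S(F+h)|\le|w-\phi|+|\phi-Gh|+\lambda^{-2}\epsilon r\le C\epsilon r/\lambda .$$
Choose $\lambda$ large, and then $\delta_1$ small. ∎

**Proof of Theorem 9.** We may assume $E>0$. Put $F_0=f$. By Proposition 5(a), $|v-SF_0|\le\epsilon:=CE$ on $Q_1$.

Apply Lemma 10 successively with radius $r_k=2^{-k}$ and with $\epsilon r_k$ in place of $\epsilon$. We obtain $F_{k+1}=F_k+h_k$ such that
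$$F_k=f\ \text{ and }\ |v-SF_k|\le\epsilon r_k^2\ \text{ on }Q_{r_k},\qquad |h_k|\le2\lambda\epsilon .$$
The $h_k$ vanish outside disjoint subsets of $Q_1$, so $|F_k-f|\le CE\,\mathbf 1_{Q_1}$. Thus $\|F_k\|\le CE$, and the iteration continues indefinitely if $\epsilon_0$ is small.

Let $P_k=DSF_k(0)$. Since $\|h_k\|\le CEr_k$, Proposition 5 gives $P_k\to P$, with $|P|\le CE$ and $|P-P_k|\le CEr_k$. Also $\kappa_{F_k}(\rho)\le\kappa_f(\rho)+CE\rho$. Proposition 5(a) now yields
$$\sup_{Q_{r_k}}|v-v(0)-P\cdot x|\le Cr_k\big(Er_k^\alpha+\widehat\kappa_f(r_k)\big).$$
Since $r^\alpha\kappa_f(1)\le\widehat\kappa_f(r)$, the theorem follows for dyadic radii, and hence for all radii. ∎

## 5. Proof of Theorem 1

The next lemma is essentially contained in [ABM]. We include a short proof for our class of solutions.

**Lemma 11.** *For every $\tau>0$ there is $\epsilon>0$ with the following property. If $u$ solves (1), $|u|\le1$ and $\|f\|_q\le\epsilon$, then $|u-w|\le\tau$ on $Q_{1/2}$ for some viscosity solution of $w_t=\Delta_p^Nw$ with $|w|\le1$.*

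*Proof.* Let $u_k$ be solutions with $|u_k|\le1$ and $\|f_k\|_q\to0$. By (F3), a subsequence converges locally uniformly in $Q_1$ to some $w$. It suffices to show that $w$ is a viscosity solution.

Suppose $w-\phi$ has a strict local maximum at $z_0$, where $\phi$ is smooth and $\phi_t-H^*(D\phi,D^2\phi)>0$. Take a small cylinder $U$ around $z_0$ on which (6) holds with $c=0$. Let $\phi_k$ be given by (F2) with source $f_k$, so that $\phi_k\to0$ uniformly.

By (6), $\phi+\phi_k$ is a strict strong supersolution for the source $f_k$. For large $k$, the maximum of $u_k-\phi-\phi_k$ on $\overline U$ exceeds its maximum on $\partial U$. This is a contradiction. The supersolution property is symmetric. ∎

We may assume $\Omega>0$. Let $\epsilon_0$ be the constant of Theorem 9 for the matrices $a=A(e+\cdot)$ with $|e|=1$. Fix $\eta\le\frac12$ such that $(C_0+2)\eta^{\beta-\alpha}\le\epsilon_0/4$.

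Fix $z_0\in Q_{1/2}$. For a large constant $N$, set
$$\rho_k=\tfrac12\eta^k,\qquad\lambda_k=N\Omega(\rho_k),\qquad u_k(x,t)=\frac{u(x_0+\rho_kx,t_0+\rho_k^2t)-u(z_0)}{\lambda_k\rho_k}.$$
Then $\eta^\alpha\lambda_k\le\lambda_{k+1}\le\lambda_k$. The function $u_k$ solves (1) with a source $f_k$ satisfying
$$\omega_{f_k}(s)\le\omega_f(\rho_ks)/\lambda_k\le1/N\qquad(s\le1).$$
Choose $N\ge8/\epsilon_0$ so large that Lemma 11 applies with $\tau=\eta^{1+\beta}$. Then $|u_0|\le1$.

Suppose $|u_k|\le1$ in $Q_1$. Lemma 11 and (2) give $\xi'$ with $|\xi'|\le C_0$ and $|u_k-\xi'\cdot x|\le(C_0+2)\eta^{1+\beta}$ on $Q_\eta$. After rescaling,
$$|u_{k+1}-\xi\cdot x|\le\epsilon_0/4\ \text{ on }Q_1,\qquad|\xi|\le C_0\eta^{-\alpha}.$$
If $|\xi|\le\frac12$, then $|u_{k+1}|\le1$ and we continue. Otherwise we stop.

If we never stop, then $|u-u(z_0)|\le Cr\Omega(r)$ on $Q_r(z_0)$ for all $r\le\frac12$. This is (3) with $Du(z_0)=0$.

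If we stop at step $k$, put $v=(u_{k+1}-\xi\cdot x)/|\xi|$. It solves (12) with $a=A(\xi/|\xi|+\cdot)$ and $E\le\epsilon_0/2+2/N\le\epsilon_0$. Apply Theorem 9 and scale back. We get $P$ with $|P|\le C\Omega(\rho_{k+1})$ such that, for $r\le\rho_{k+1}$,
$$\sup_{Q_r(z_0)}|u-u(z_0)-P\cdot(x-x_0)|\le Cr\big((r/\rho_{k+1})^\alpha\lambda_{k+1}+\widehat\kappa_f(r)\big)\le Cr\,\Omega(r).$$
For $r>\rho_{k+1}$, the bound by $Cr\,\Omega(r)$ follows from $|u_j|\le1$ for $j\le k$ and from $|P|\le C\Omega(r)$. Since $\Omega(0+)=0$, we have $P=Du(z_0)$. This proves (3).

For (4), assume $t_2\le t_1$. If $d\le\frac14$, compare the expansions at $z_1$ and $z_2$ on $Q_d(z_2)\subset Q_{2d}(z_1)$. If $d>\frac14$, use the gradient bound. The time estimate is (3) with $x=x_0$. Continuity of $Du$ throughout $Q_1$ follows by translation and scaling. ∎

## 6. Proof of Theorem 3

The idea is that, for $p>2$, a fine lattice of sinks with very small total mass can pull down a nearly constant function quickly. We use such sinks to build an upper barrier that collapses as $t\uparrow0$. A lower barrier keeps the slope at $x=0$ positive.

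### Parameters

Since $p>2$, the number $d_*=1+\frac{n-1}{p-1}$ lies in $(1,n)$. Fix $\nu\in(d_*,n)$, and let $\sigma_1=3/(n-\nu)$ and $\sigma_2=\nu\sigma_1+3$. For $k\ge k_0$, with $k_0$ large, put
$$r_k=2^{-k},\qquad\rho_k=k^{-\sigma_1},\qquad\ell_k=k^{-\sigma_2}r_k,\qquad R_k=k^{\sigma_2+1}r_k .$$
We work in $Q=Q_{r_{k_0}}$ and rescale to $Q_1$ at the end.

The smooth radial function $w_k(y)=\int_0^{|y|}s(s^2+\rho_k^2)^{-\nu/2}ds$ satisfies
$$\Delta_p^Nw_k=(p-1)(|y|^2+\rho_k^2)^{-\nu/2}\Big(d_*-\frac{\nu|y|^2}{|y|^2+\rho_k^2}\Big).$$
For $|y|\le\sqrt n$ we have $0\le w_k\le C\rho_k^{-\nu}$ and $|D^2w_k|\le C(|y|^2+\rho_k^2)^{-\nu/2}$. Since $\nu>d_*>1$, there are $K,c>0$, independent of $k$, such that
$$\Delta_p^Nw_k\le-c|y|^{-\nu},\qquad|Dw_k|\ge c\qquad\text{for }K\rho_k\le|y|\le\sqrt n.\tag{15}$$

### The upper barrier

Let $\Xi_k=|t|/r_k^2+|x|^2/R_k^2$. For a large fixed $N$, define
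$$U_k=kr_k\Big[1+\Xi_k+N\frac{\ell_k^2}{r_k^2}\min_{m\in\mathbb Z^n}w_k\Big(\frac x{\ell_k}-m\Big)\Big],\qquad U=\inf_{k\ge k_0}U_k .$$
If $k_0$ is large, the last term in brackets lies in $[0,1]$ and $\Xi_{k-1}\le\Xi_k/3$. For $t<0$ the infimum is locally a finite minimum, and
$$U\ge h(t):=\min_{k\ge k_0}kr_k(1+|t|/r_k^2)>0.$$

If $U=U_k$ at a point of $Q$, then $\Xi_k\le9$ there. This is clear for $k=k_0$. For $k>k_0$, the inequality $U_k\le U_{k-1}$ gives $1+\Xi_k\le2(2+\Xi_k/3)$.

At such a point with $t<0$, choose a minimizing $m$ and put $y=x/\ell_k-m$, so $|y|\le\sqrt n$. The corresponding smooth branch $\phi$ of $U_k$ touches $U$ from above. It satisfies
$$\phi_t=-\frac k{r_k},\qquad D\phi=\frac{Nk\ell_k}{r_k}\big(Dw_k(y)+O(k^{-1})\big),\qquad D^2\phi=\frac{Nk}{r_k}\big(D^2w_k(y)+O(k^{-1})\big).$$
If $|y|\ge K\rho_k$, then (15) and the zero-homogeneity of $A$ give
$$\Delta_p^N\phi\le\frac{Nk}{r_k}\Big(-c+\frac Ck\Big)|y|^{-\nu}\le\phi_t,$$
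provided $N$ and then $k_0$ are large. If $|y|\le K\rho_k$, then $\phi_t-H^*(D\phi,D^2\phi)\ge-C_1\rho_k^{-\nu}k/r_k$.

Choose continuous functions $0\le g_k\le C_1\rho_k^{-\nu}k/r_k$, even in $x_1$, such that:

* $g_k=C_1\rho_k^{-\nu}k/r_k$ where $\Xi_k\le9$ and $\operatorname{dist}(x,\ell_k\mathbb Z^n)\le K\rho_k\ell_k$;
* $g_k=0$ unless $\Xi_k\le10$ and $\operatorname{dist}(x,\ell_k\mathbb Z^n)\le2K\rho_k\ell_k$.

The sum $g=\sum_kg_k$ is locally finite away from the origin. A function touching $U$ from below also touches $\phi$ from below. Therefore, in the viscosity sense,
$$U_t-\Delta_p^NU\ge-g\quad\text{in }Q\cap\{t<0\}.\tag{16}$$

### The size of the source

For $s\ge\ell_k$, the support of $g_k$ occupies a fraction at most $C\rho_k^n\min(1,r_k^2/s^2)$ of any cylinder $Q_s(z)$. Hence
$$\kappa_{g_k}(\infty)\le C\rho_k^{-\nu}\frac k{r_k}\big(\ell_k+\rho_k^nr_k\big)\le Ck^{-2}.$$
This is summable and each $g_k$ is bounded, so $\kappa_g(0+)=0$.

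Also $\|g_k\|_{L^m}\le Ck^Cr_k^{(n+2)/m-1}$ for $m\ge1$. Thus $g\in L^m$ for every $m<n+2$.

### The lower barrier

For $x_1\ge0$ and $t<0$, put
$$V=\frac1{2p}\Big(x_1-\sum_{k\ge k_0}r_k^2\sinh(x_1/r_k)\,e^{(p-1)t/r_k^2}\Big).$$
This function is smooth and satisfies $V_t=(p-1)V_{x_1x_1}$. So it is a viscosity subsolution of the homogeneous equation. On $\{x_1=0\}$ we have $V=0$ and $V_{x_1}\ge1/(4p)$.

For $y\ge0$ and $0<B\le1$ we have $y-B\sinh y\le\log(2/B)$. Keep only the $k$-th term of the series and take $B=r_ke^{(p-1)t/r_k^2}$. This gives
$$2pV\le r_k\big((k+1)\log2+(p-1)|t|/r_k^2\big)\le pkr_k(1+|t|/r_k^2).$$
Since $k$ is arbitrary, $V\le h(t)/2$.

### The solution

Let $\Theta$ be odd, Lipschitz and nondecreasing, with $\Theta=0$ on $[0,\frac12]$ and $\Theta=1$ on $[1,\infty)$. Apply (F4) up to each negative time to solve
$$u_t-\Delta_p^Nu=f:=-g\,\Theta\big(u/h(t)\big)\quad\text{in }Q\cap\{t<0\}.$$
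As boundary data take the odd extension of $\max(V,0)$ in $x_1$. By uniqueness, $u$ is odd in $x_1$.

On $\{x_1>0\}$, the function $V$ is a subsolution of this equation because $V\le h/2$. The function $U$ is a supersolution by (16) and $U\ge h$. Comparison gives $V\le u\le U$ there, and also $u\ge0$. Hence $|u|\le U$ everywhere.

Since $|f|\le g$, the source has the required properties. Away from the origin it is locally bounded, so $u$ extends continuously to $t=0$ there by (F3). We have $U\le3kr_k$ where $\Xi_k\le1$, so $u$ is also continuous at the origin. By Section 2, $u$ is a solution in our sense.

If $R_{k+1}\le|x|\le R_k$, then
$$|u(x,0)|\le3kr_k\le Ck^{-\sigma_2}|x|.$$
Thus $Du(0,0)=0$. For $t<0$ the gradient exists by Theorem 1 applied locally, and $u\ge V$ gives $u_{x_1}(0,t)\ge1/(4p)$. ∎

## 7. Proof of Theorem 4

Constants may now depend on $\gamma$. Put $\sigma=(2+\gamma)/(1+\gamma)$. By the theorem of Imbert, Jin and Silvestre [IJS], bounded viscosity solutions of
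$$v_t=|Dv|^\gamma\Delta_p^Nv\tag{17}$$
satisfy an estimate of the form (2). Its constants depend only on $n,p,\gamma$ and a bound for $v$.

We recall their definition of a subsolution [IJS, Section 5]. It imposes the usual inequality at touching points where $D\phi\ne0$. Where $D\phi(z_0)=0$, it requires $\phi_t(z_0)\le0$ for admissible test functions. These satisfy
$$|\phi-\phi(z_0)-\phi_t(z_0)(t-t_0)|\le\varphi(|x-x_0|)+o(|t-t_0|),$$
where $\varphi$ is convex, $\varphi(0)=\varphi'(0)=0$, and $(\varphi')^\gamma\varphi''\to0$ at $0$. Integration gives $\varphi(s)=o(s^\sigma)$.

**Lemma 12.** *Let $v_k$ be smooth solutions of (5) in $Q_1$ with $|Dv_k|\le1$, $v_k(0)=0$, $\varepsilon_k\to0$ and $\|f_k\|_q\to0$. Then a subsequence converges uniformly on $Q_{1/2}$ to a viscosity solution of (17) bounded by $C(n,p,\gamma)$.*

*Proof.* We use the Krylov–Tso area argument [T] with test functions adapted to the operator; compare the cusps in [IS].

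*Step 1: a measure estimate.* Drop the index $k$. For $B>0$, let $\Phi$ be the Legendre transform of
$$\Phi^*(\xi)=C_2B^{-1}(|\xi|^2+\varepsilon^2)^{1+\gamma/2}.$$
Since $\gamma>-1$, the matrix $D^2\Phi^*$ is comparable to $C_2B^{-1}a^\varepsilon$. We can therefore fix $C_2$ so that $a^\varepsilon(D\Phi):D^2\Phi\le B$. As $\varepsilon\to0$, $\Phi$ converges locally uniformly to $c_B|x|^\sigma$ with $c_B>0$.

Call $(y,h)$ a *contact pair* if $h+\Phi(x-y)+Bt-v$ vanishes at some $z\in Q_1$ and is nonnegative on a small cylinder $Q_\rho(z)$. Then $(y,h)$ is the image of $z$ under the smooth map
$$y=x-D\Phi^*(Dv),\qquad h=v-\Phi(x-y)-Bt .$$
At $z$ we have $v_t-B\ge0$ and $Z:=D^2\Phi-D^2v\ge0$. The equation gives $(v_t-B)+a^\varepsilon:Z\le f$.

Since $dh=(v_t-B)\,dt+Dv\cdot dy$, the Jacobian at $z$ equals $(v_t-B)\det D^2\Phi^*\det Z$. By the arithmetic–geometric mean inequality, this is at most $CB^{-n}|f|^{n+1}$. The area formula gives
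$$|\{\text{contact pairs}\}|\le CB^{-n}\|f\|_q^q.\tag{18}$$

*Step 2: compactness.* Given $\rho\le\frac18$, choose $B=C/\rho$ so that $|D\Phi|>1$ on $\partial B_\rho$ for all $\varepsilon\le1$. For $x_0\in B_{1/2}$ and $y\in B_\rho(x_0)$, let
$$m(y,t)=\max_{|x-y|\le\rho}\big[v(x,t)-\Phi(x-y)\big]-Bt .$$
The maximum is attained in the open ball, because $|Dv|\le1$. Also $|m(y,t)+Bt+\Phi(0)-v(x_0,t)|\le2\rho$.

If $t_1<t_2$ and $m(y,t_1)<h<m(y,t_2)$, then $(y,h)$ is a contact pair. Apply (18) to $v$ and to $-v$. We get
$$|v(x_0,t_2)-v(x_0,t_1)|\le4\rho+B|t_2-t_1|+C_\rho\|f\|_q^q .$$
This gives a uniformly convergent subsequence, and the bound for its limit $v$.

*Step 3: the limit equation.* Suppose an admissible $\phi$ touches $v$ from above at $z_0$, with $D\phi(z_0)=0$ and $\phi_t(z_0)=2B>0$. On a small cylinder $\overline Q_\rho(z_0)$, the function $v-c_B|x-x_0|^\sigma-Bt$ has a strict maximum at $z_0$.

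So there is a fixed nonempty open set of pairs $(y,h)$ such that, for large $k$, the function $h+\Phi(x-y)+Bt-v_k$ is positive on $\partial_pQ_\rho(z_0)$ and negative at $z_0$. All these pairs are contact pairs. This contradicts (18).

Now suppose $v-\phi$ has a strict local maximum at $z_0$, where $D\phi\neq0$ and $\phi_t>|D\phi|^\gamma\Delta_p^N\phi$. Put $w_k=v_k-\phi$. For small $\eta$ and large $k$, at points near $z_0$ with $|Dw_k|\le\eta$ we have
$$\partial_tw_k-a^{\varepsilon_k}(Dv_k):D^2w_k\le f_k,$$
with uniform ellipticity. A fixed open set of planes with slopes smaller than $\eta$ touch $w_k$ from above in the sense just used. The same area computation, for the map $(Dw_k,\,w_k-x\cdot Dw_k)$, gives $\|f_k\|_q\ge c>0$. This is again a contradiction.

The supersolution property is symmetric. ∎

**Lemma 13.** *For every $\delta\in(0,1)$ there are $\rho,\epsilon_1>0$ with the following property. If $v$ is a smooth solution of (5) in $Q_1$, with $|Dv|\le1$ and $\varepsilon+\omega_f(1)\le\epsilon_1$, then $\operatorname{osc}_{Q_\rho}Dv\le10\delta$.*

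*Proof.* Let $\tau\le\delta/3$ be small. The scaling $v(rx,r^2t)/r$, with $r\le1$, preserves the hypotheses. By Lemma 12 and [IJS], we can choose $\eta\le\frac14$ and then $\epsilon_1$ so that the following holds. For each $z=(x,t)\in Q_{1/2}$ and $r\le\eta$, there is a vector $\xi(z,r)$ with $|\xi(z,r)|\le1$ and
$$\sup_{(y,s)\in Q_r(z)}|v(y,s)-v(z)-\xi(z,r)\cdot(y-x)|\le\tau r .$$
In particular $|\xi(z,r)-\xi(z,r/2)|\le3\tau$.

Suppose $\xi=\xi(z,r)$ satisfies $|\xi|\ge\delta$. Subtract the affine function, rescale to $Q_1$, and divide by $r|\xi|$. The result solves (12) with $a=a^\varepsilon(\xi+|\xi|\,\cdot)$ and $\Lambda=\Lambda(\delta)$. The required comparison property follows from (F1), since $v$ and $a^\varepsilon$ are smooth. For small $\tau$ and $\epsilon_1$, Theorem 9 gives
$$|Dv(z)-\xi(z,r)|\le C_\delta(\tau+\epsilon_1)\le\delta .$$

If $|\xi(z,\eta)|<\delta$, apply this at the first radius $2^{-j}\eta$ for which $|\xi|\ge\delta$. At that radius $|\xi|\le2\delta$, so $|Dv(z)|\le3\delta$. If there is no such radius, then $|Dv(z)|\le\delta+\tau$.

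In all cases $|Dv(z)-\xi(z,\eta)|\le4\delta$. For $z\in Q_{\eta/2}$, comparing the two affine approximations on $Q_{\eta/2}(z)$ gives $|\xi(z,\eta)-\xi(0,\eta)|\le C\tau\le\delta$. Take $\rho=\eta/2$. ∎

**Proof of Theorem 4.** For $\lambda\ge1$, the function
$$\tilde u(x,t)=\frac{u_k(x_0+rx,\ t_0+\lambda^{-\gamma}r^2t)}{\lambda r}\tag{19}$$
solves (5) with parameter $\varepsilon_k/\lambda$. Its source is $\tilde f=\lambda^{-1-\gamma}r\,f_k(x_0+rx,t_0+\lambda^{-\gamma}r^2t)$.

Consider the mean of a nonnegative function over a cylinder of radius $s$ and duration $\lambda^{-\gamma}s^2$. If $\gamma\ge0$, it is at most $\lambda^\gamma$ times the mean over the standard cylinder with the same radius and vertex. If $\gamma<0$, it is at most twice the supremum of the means over standard cylinders of radius $s$. In both cases
$$\omega_{\tilde f}(1)\le2\omega(r).\tag{20}$$

*The gradient bound.* Take $\rho,\epsilon_1$ from Lemma 13 with $\delta=1/40$, and let $K'=10K/\rho$. To a point $z$ with $\lambda:=2|Du_k(z)|\ge1$, associate the cylinder
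$$B_{K'/\lambda}(x)\times\big(t-K'^2\lambda^{-2-\gamma},\,t\big].$$
Suppose $\lambda\ge\lambda_0$ at some point of $Q_{3/4}$, where $\lambda_0$ is large. If the associated cylinder contains a point where $|Du_k|>\lambda$, move to that point and repeat.

At each move $\lambda$ at least doubles. Since $2+\gamma>0$, all the cylinders stay in $Q_{7/8}$ when $\lambda_0$ is large. The process stops because $u_k$ is smooth.

At the final point use (19) with $r=K'/\lambda$. Then $|D\tilde u|\le1$, $|D\tilde u(0)|=\frac12$ and $|\tilde u|\le\rho/10$. By (20), Lemma 13 applies when $\lambda_0$ and $k$ are large. So some directional derivative of $\tilde u(\cdot,0)$ is at least $\frac14$ throughout $B_\rho$. This forces $\operatorname{osc}\tilde u\ge\rho/2$, a contradiction.

Thus $|Du_k|\le\lambda_0$ in $Q_{3/4}$ for large $k$, where $\lambda_0=\lambda_0(n,p,\gamma,K,\omega)$.

*Continuity.* Given $\delta$, apply Lemma 13 to (19) with $z_0\in Q_{2/3}$, $\lambda=\lambda_0$ and $r$ small. We obtain a radius $\rho_\delta$, depending only on $\delta$ and the stated data, such that
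$$\operatorname{osc}_{Q_{\rho_\delta}(z_0)}Du_k\le10\delta$$
for all such $z_0$ and all large $k$. By the Arzelà–Ascoli argument, $Du_k\to Du$ uniformly on $Q_{1/2}$. The bound and the modulus pass to the limit. ∎

## References

[ABM] M. Akman, A. Banerjee, I. H. Munive, *Borderline gradient continuity for the normalized p-parabolic operator*, J. Geom. Anal. 33 (2023); arXiv:2211.15246.

[A] A. Attouchi, *Local regularity for quasi-linear parabolic equations in non-divergence form*, Nonlinear Anal. 199 (2020).

[AP] A. Attouchi, M. Parviainen, *Hölder regularity for the gradient of the inhomogeneous parabolic normalized p-Laplacian*, Commun. Contemp. Math. 20 (2018).

[AR] A. Attouchi, E. Ruosteenoja, *Gradient regularity for a singular parabolic equation in non-divergence form*, Discrete Contin. Dyn. Syst. 40 (2020).

[BM] A. Banerjee, I. H. Munive, *Gradient continuity estimates for the normalized p-Poisson equation*, Commun. Contemp. Math. 22 (2020).

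[B] J.-M. Bony, *Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires*, Ann. Sci. École Norm. Sup. 14 (1981).

[CGG] Y.-G. Chen, Y. Giga, S. Goto, *Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations*, J. Differential Geom. 33 (1991).

[CKS] M. G. Crandall, M. Kocan, A. Święch, *$L^p$-theory for fully nonlinear uniformly parabolic equations*, Comm. Partial Differential Equations 25 (2000).

[DKM] P. Daskalopoulos, T. Kuusi, G. Mingione, *Borderline estimates for fully nonlinear elliptic equations*, Comm. Partial Differential Equations 39 (2014).

[DZ] H. Dong, H. Zhu, *Gradient estimates for singular parabolic p-Laplace type equations with measure data*, arXiv:2111.03050.

[GGIS] Y. Giga, S. Goto, H. Ishii, M.-H. Sato, *Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains*, Indiana Univ. Math. J. 40 (1991).

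[IJS] C. Imbert, T. Jin, L. Silvestre, *Hölder gradient estimates for a class of singular or degenerate parabolic equations*, Adv. Nonlinear Anal. 8 (2019).

[IS] C. Imbert, L. Silvestre, *Estimates on elliptic equations that hold only where the gradient is large*, J. Eur. Math. Soc. 18 (2016).

[JS] T. Jin, L. Silvestre, *Hölder gradient estimates for parabolic homogeneous p-Laplacian equations*, J. Math. Pures Appl. 108 (2017).

[KM] T. Kuusi, G. Mingione, *Riesz potentials and nonlinear parabolic equations*, Arch. Ration. Mech. Anal. 212 (2014).

[LY] S.-C. Lee, H. Yun, *Time derivative estimates for normalized parabolic p-Laplace equations*, arXiv:2609.15501.

[S] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007).

[T] K. Tso, *On an Aleksandrov–Bakel'man type maximum principle for second-order parabolic equations*, Comm. Partial Differential Equations 10 (1985).

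[WZJ] J. Wang, Y. Zhang, F. Jiang, *Asymptotically Hölder gradient regularity for degenerate or singular parabolic normalized p-Laplace equations*, arXiv:2609.34855.

[W] Y. Wang, *Small perturbation solutions for parabolic equations*, Indiana Univ. Math. J. 62 (2013).
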